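# A short energy proof of the Jentzen–Kloeden–Winkel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jentzen, Kloeden and Winkel proved that their exponential scheme for semilinear parabolic SPDEs with additive noise has root mean square error $O(\lambda_N^{-\gamma}+(1+\log M)M^{-2\theta})$. We give a short, self-contained proof in the full generality of their theorem. After an $O(M^{-1})$ shift of the exact solution, the local error consists only of time increments of the drift. We then expand one square and absorb the cross term using $1+2x\le e^{2x}$. The same argument removes the logarithm and allows rougher initial data.

## 1. The theorem

We use the setting of [1]. Fix $T>0$ and a probability space with a normal filtration $(\mathcal F_t)_{t\in[0,T]}$. Let $H$ be a separable real Hilbert space with norm $|\cdot|$ and orthonormal basis $(\phi_n)$. Let $A$ be the diagonal operator
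$$A\phi_n=-\lambda_n\phi_n,\qquad 0<\lambda_1\le\lambda_2\le\cdots .$$
Write $S_t=e^{tA}$, $H_r=D((-A)^r)$ and $|v|_r=|(-A)^rv|$. Let $P_N$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_N$. Let $V$ be a separable Banach space with continuous embeddings $H_{1/2}\subset V\subset H$.

Fix $\gamma\in[\frac12,1)$, $\theta\in(0,\frac12]$ and $c\ge0$, and assume the following.

**(F)** The map $F:V\to V$ is twice continuously Fréchet differentiable, and for $v,w\in V$,
$$|F'(v)w|\le c|w|,\qquad \|F'(v)\|_{L(V)}\le c,\qquad \|F''(v)\|_{L^{(2)}(V)}\le c .$$
Thus $F'(v)$ extends to a bounded operator on $H$. Its adjoint in $H$ satisfies
$$|F'(v)^*w|_{1/2}\le c\,(1+|v|_{1/2})\,|w|_{1/2}\qquad (v,w\in H_{1/2}). \tag{1}$$

**(O)** The process $O$ is centered and adapted, with continuous paths in $H_\gamma$ and $\mathbb E\sup_t|O_t|_\gamma^4<\infty$. For $t<s$, the variable $O_s-S_{s-t}O_t$ is independent of $\mathcal F_t$, and
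$$\sup_{t<s}\,(s-t)^{-4\theta}\,\mathbb E|O_s-O_t|_V^4<\infty .$$

**(I)** The initial value $\xi:\Omega\to H_\gamma$ is $\mathcal F_0$-measurable, and $\mathbb E|\xi|_\gamma^4<\infty$.

Let $X$ be the unique adapted process with continuous paths in $H_\gamma$ such that
$$X_t=S_t\xi+\int_0^tS_{t-s}F(X_s)\,ds+O_t . \tag{2}$$
Section 4 recalls why it exists. For $N,M\in\mathbb N$, put $h=T/M$ and $t_m=mh$. The scheme is $Y_0=P_N(\xi+O_0)$ and
$$Y_{m+1}=S_h\big(Y_m+hP_NF(Y_m)\big)+P_N\big(O_{t_{m+1}}-S_hO_{t_m}\big). \tag{3}$$

**Theorem.** *Under (F), (O) and (I) there is a constant $C$ such that, for all $N,M\in\mathbb N$ and $0\le m\le M$,*
$$\big(\mathbb E|X_{t_m}-Y_m|^2\big)^{1/2}\le C\big(\lambda_N^{-\gamma}+M^{-2\theta}\big).$$

## 2. Previous work and what is new

**Known results.** Jentzen, Kloeden and Winkel [1, Theorem 1] proved this estimate with $(1+\log M)M^{-2\theta}$ in place of $M^{-2\theta}$, under the stronger condition $\mathbb E|A\xi|^4<\infty$. The theorem above therefore contains theirs. They remark that the logarithm can be avoided if, in addition, $F$ maps $H_{1/2}$ into some $H_\delta$, $\delta>0$, with linear growth. We need no such assumption.

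The closest later result is that of Wang and Qi [3]; see also [4, Section 2]. They obtain temporal order one, without a logarithm, for the earlier scheme of Jentzen and Kloeden [2], which has $\int_0^hS_r\,dr$ in place of $hS_h$. Their noise is a Wiener convolution, and their hypotheses on $F$ are different. Djurdjevac, Gerencsér and Kremp [5] use stochastic sewing to reach temporal order almost one for reaction–diffusion equations with space-time white noise. These results do not contain the abstract theorem of [1], in which $O$ need not be Gaussian. I know of no proof at that generality other than the original one.

**What is new.** These analyses write the global error in mild form and estimate the resulting convolutions over the whole time interval. Our error analysis looks at a single time step. This makes the main components of the proof in [1] unnecessary:

| In [1] | Here |
|---|---|
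| An auxiliary approximation, a discrete variation-of-constants formula, and a global quadrature error split into six terms | One recursion, whose local error is given by (10) |
| Orthogonality in a double sum over time steps | The expansion of one square |
| Singular sums $\sum k^{-1}$ and $\sum k^{-\gamma}$ | The inequality $1+2x\le e^{2x}$ |
| Three lemmas that bootstrap to Lipschitz continuity of $X-O$ | The square of a scalar differential equation |
| A Gronwall lemma with singular kernel | The ordinary Gronwall lemma |

The removal of the logarithm and the weaker condition on $\xi$ require no extra steps.

**Credit for the ingredients.** The use of Taylor's formula with the adjoint bound (1), in Step 2, is the key idea of [1]. Estimating a local error separately in mean and in mean square is Milstein's principle [6]; here the mean is in effect measured in $H_{-1/2}$. Shifting the solution to remove a local error of the form $(I-S_h)v$ is a device from the theory of order reduction [7, Chapter II]. Energy arguments after subtracting additive noise are used for other schemes and equations in [8, 9]. Step 1 contains the classical $L^2$ estimate for the time derivative of a parabolic solution. The contribution is to combine these into a short proof. No result from the cited works is used in it.

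## 3. Proof

For $H$-valued random variables, write $\|Z\|_r=(\mathbb E|Z|_r^2)^{1/2}$ and $\|Z\|=\|Z\|_0$. Constants $C$ are deterministic and independent of $N$, $M$ and $m$. Since $h\le T$, we have $h^p\le Ch^q$ for fixed $p\ge q$. Put
$$G_t=F(X_t),\qquad U_t=X_t-O_t,\qquad \varepsilon=\lambda_N^{-\gamma}+h^{2\theta}.$$

For $x\ge0$ we have $x^\gamma e^{-x}\le1$, $1-e^{-x}\le x$ and $(1+2x)e^{-2x}\le1$. Applied in each coordinate, these give
$$|S_tv|_\gamma\le t^{-\gamma}|v|,\qquad |\langle u,(S_t-I)v\rangle|\le t\,|u|_{1/2}|v|_{1/2}, \tag{4}$$
and the dissipation inequality
$$|S_hv|^2+2h\,|S_hv|_{1/2}^2\le|v|^2 . \tag{5}$$
By (F), we have $|F(u)-F(v)|\le c|u-v|$ for $u,v\in V$. In particular $|F(v)|\le C(1+|v|)$.

### Step 1. Bounds on the solution

Let $R=1+|\xi|_\gamma+\sup_t|O_t|_\gamma$, so that $\mathbb ER^4<\infty$. Equation (2) gives $|X_t|\le CR+C\int_0^t|X_s|\,ds$, so $|X_t|\le CR$ by Gronwall's lemma. This bounds $G_t$. Inserting that bound in (2) and using (4) with $\gamma<1$, we obtain
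$$|G_t|+|X_t|_\gamma\le CR\qquad(0\le t\le T). \tag{6}$$

The coordinates $u_n=\langle U,\phi_n\rangle$ and $g_n=\langle G,\phi_n\rangle$ satisfy $u_n'+\lambda_nu_n=g_n$ on every path. Squaring gives $(u_n')^2+\lambda_n(u_n^2)'\le g_n^2$. Integrate and sum over $n$:
$$\sum_n\int_0^T(u_n')^2\,dt\le|\xi|_{1/2}^2+\int_0^T|G_t|^2\,dt\le CR^2 .$$
Define $a_m\ge0$ by $a_m^2=h\,\mathbb E\sum_n\int_{t_m}^{t_{m+1}}(u_n')^2\,dt$. Cauchy–Schwarz and the last display give
$$\|U_s-U_{t_m}\|\le a_m\quad(t_m\le s\le t_{m+1}),\qquad\quad \sum_{m<M}a_m^2\le Ch . \tag{7}$$

### Step 2. Increments of the drift

Let $t=t_m\le s\le t_{m+1}$, and let $w$ be $\mathcal F_t$-measurable with $\|w\|_{1/2}<\infty$. We claim that
$$\|G_s-G_t\|\le Ch^\theta,\qquad |\mathbb E\langle w,G_s-G_t\rangle|\le C(a_m+h^{2\theta})\,\|w\|_{1/2}. \tag{8}$$

Put $\Delta=O_s-O_t$, so that $X_s=X_t+\Delta+(U_s-U_t)$. The first bound follows from the Lipschitz property of $F$, from (O), and from (7), which gives $a_m\le Ch^{1/2}\le Ch^\theta$.

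For the second bound, replace $F(X_s)$ by $F(X_t+\Delta)$ using the Lipschitz property, and apply Taylor's formula in $V$:
$$|G_s-G_t-F'(X_t)\Delta|\le c\,|U_s-U_t|+C|\Delta|_V^2 .$$
The right side has $L^2(\Omega)$-norm at most $C(a_m+h^{2\theta})$. Since $\|w\|\le C\|w\|_{1/2}$, only the linear term remains to be estimated.

The vector $z=F'(X_t)^*w$ is square integrable. It is $\mathcal F_t$-measurable because its coordinates $\langle w,F'(X_t)\phi_n\rangle$ are. Hence $\mathbb E\langle z,O_s-S_{s-t}O_t\rangle=0$ by (O). Using (4), (1) and (6), we get
$$
\begin{aligned}
|\mathbb E\langle w,F'(X_t)\Delta\rangle|
&=|\mathbb E\langle z,(S_{s-t}-I)O_t\rangle|
\le h\,\mathbb E\big[|z|_{1/2}|O_t|_{1/2}\big]\\
&\le Ch\,\mathbb E\big[R^2|w|_{1/2}\big]\le Ch\,\|w\|_{1/2}.
\end{aligned}
$$
Since $h\le Ch^{2\theta}$, this proves (8).

### Step 3. The shifted solution and its local error

The number $\int_0^he^{-\lambda_nr}dr$ lies between $he^{-\lambda_nh}$ and $h$. It therefore equals $b_n+(h-b_n)e^{-\lambda_nh}$ for some $b_n\in[0,h]$. Define $B\phi_n=b_n\phi_n$. Then
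$$\int_0^hS_r\,dr=B+S_h(hI-B).$$
By (2),
$$X_{t_{m+1}}=S_hX_{t_m}+\int_{t_m}^{t_{m+1}}S_{t_{m+1}-s}G_s\,ds+O_{t_{m+1}}-S_hO_{t_m}.$$
Write $G_s=G_{t_m}+(G_s-G_{t_m})$ and apply the preceding identity to the first summand. We find that the shifted solution $Z_m=X_{t_m}-BG_{t_m}$ satisfies
$$Z_{m+1}=S_h(Z_m+hG_{t_m})+O_{t_{m+1}}-S_hO_{t_m}+d_m, \tag{9}$$
where
$$d_m=\int_{t_m}^{t_{m+1}}S_{t_{m+1}-s}(G_s-G_{t_m})\,ds-B(G_{t_{m+1}}-G_{t_m}). \tag{10}$$

The operators $S_r$ and $B/h$ are deterministic and diagonal, with entries in $[0,1]$. They are thus self-adjoint contractions on both $H$ and $H_{1/2}$. Apply (8) to (10), moving these operators onto $w$ in the second estimate. For every $w$ as in Step 2,
$$\|d_m\|\le Ch^{1+\theta},\qquad |\mathbb E\langle w,d_m\rangle|\le Ch\,(a_m+h^{2\theta})\,\|w\|_{1/2}. \tag{11}$$

### Step 4. The energy estimate

Let $e_m=P_NZ_m-Y_m$. Then $e_0=-P_NBG_0$, and
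$$X_{t_m}-Y_m=e_m+(I-P_N)X_{t_m}+P_NBG_{t_m}.$$
Since $|(I-P_N)v|\le\lambda_N^{-\gamma}|v|_\gamma$ and $|Bv|\le h|v|$, the bound (6) gives
$$\|e_0\|\le C\varepsilon,\qquad \|X_{t_m}-Y_m\|\le\|e_m\|+C\varepsilon . \tag{12}$$

Apply $P_N$ to (9) and subtract (3):
$$e_{m+1}=S_hx_m+P_Nd_m,\qquad x_m=e_m+hP_N\big(F(X_{t_m})-F(Y_m)\big).$$
By (12), $\|x_m\|\le(1+ch)\|e_m\|+Ch\varepsilon$. Hence
$$\|x_m\|^2\le(1+Ch)\|e_m\|^2+Ch\varepsilon^2 . \tag{13}$$

By induction in (3), $Y_m$ is $\mathcal F_{t_m}$-measurable and square integrable. The same then holds for $w=S_hx_m$. As $w$ takes values in the finite-dimensional space $P_NH$, it is admissible in (11). Therefore
$$
\begin{aligned}
\|e_{m+1}\|^2
&=\|w\|^2+2\,\mathbb E\langle w,d_m\rangle+\|P_Nd_m\|^2\\
&\le\|w\|^2+2h\|w\|_{1/2}^2+Ch\,(a_m^2+h^{4\theta})+Ch^{2+2\theta}\\
&\le\|x_m\|^2+Ch\,(a_m^2+h^{4\theta})\\
&\le(1+Ch)\|e_m\|^2+Ch\,(a_m^2+\varepsilon^2).
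\end{aligned}
$$
The second line uses (11) and Young's inequality. The third uses (5) and $1+2\theta\ge4\theta$. The fourth uses (13).

Iterating, and using (7) and (12), we conclude that
$$\|e_m\|^2\le C\Big(\|e_0\|^2+h\sum_{k<M}a_k^2+\varepsilon^2\Big)\le C(h^2+\varepsilon^2)\le C\varepsilon^2 .$$
By (12), $\|X_{t_m}-Y_m\|\le C\varepsilon$. Since $h=T/M$, this is the theorem. ∎

## 4. Two remarks

**Existence and uniqueness of $X$.** Fix $\omega$ and write the integral in (2) as $\int_0^tS_rF(X_{t-r})\,dr$. By (4) and dominated convergence, the right side of (2) defines a map of $C([0,T];H_\gamma)$ into itself. In the norm $\sup_te^{-\beta t}|x_t|_\gamma$, its Lipschitz constant is at most
$$c\lambda_1^{-\gamma}\int_0^Tr^{-\gamma}e^{-\beta r}\,dr,$$
which is less than $1$ for large $\beta$. Banach's fixed point theorem gives a unique solution. It is adapted because the Picard iterates are.

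**The order $M^{-1}$ at $\theta=\frac12$ is sharp.** Take $O=0$, $\xi=0$ and $F\equiv\phi_1$. Then $d_m=0$ and $x_m=e_m$, so $e_M=S_Te_0$. For every $N$ this gives
$$X_T-Y_M=(1-e^{-\lambda_1T})\,b_1\phi_1,\qquad b_1=\frac1{\lambda_1}-\frac{h}{e^{\lambda_1h}-1}=\frac h2+O(h^2).$$
In this example the shift of Step 3 accounts for the entire error.

## References

1. A. Jentzen, P. Kloeden and G. Winkel, Efficient simulation of nonlinear parabolic SPDEs with additive noise, *Ann. Appl. Probab.* 21 (2011), 908–950. arXiv:1210.8320.
2. A. Jentzen and P. E. Kloeden, Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise, *Proc. R. Soc. A* 465 (2009), 649–667.
3. X. Wang and R. Qi, A note on an accelerated exponential Euler method for parabolic SPDEs with additive noise, *Appl. Math. Lett.* 46 (2015), 31–37.
4. J. Hong, D. Jin, X. Wang and G. Yang, Asymptotic error distribution of accelerated exponential Euler method for parabolic SPDEs, arXiv:2409.13827.
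5. A. Djurdjevac, M. Gerencsér and H. Kremp, Higher order approximation of nonlinear SPDEs with additive space-time white noise, arXiv:2406.03058.
6. G. N. Milstein, A theorem on the order of convergence of mean-square approximations of solutions of systems of stochastic differential equations, *Theory Probab. Appl.* 32 (1987), 738–741.
7. W. Hundsdorfer and J. G. Verwer, *Numerical Solution of Time-Dependent Advection-Diffusion-Reaction Equations*, Springer, 2003.
8. D. Breit and A. Prohl, Numerical analysis of two-dimensional Navier–Stokes equations with additive stochastic forcing, *IMA J. Numer. Anal.* 43 (2023), 1391–1421.
9. A. Chaudhary and A. Prohl, Higher order numerical schemes for SPDEs with additive noise, arXiv:2510.23210.
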